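\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv*}{Conventions}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Rs}{\mathcal{R}_s}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Mbar}{\overline{M}}
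\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\centerline{\bf SYMBOLIC REES ALGEBRAS OF BINOMIAL IDEALS OF GRAPHS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the symbolic Rees algebras of the two standard binomial ideals attached to a graph. By taking $\SL_2$-invariants at pairs of twin vertices, we recover the effective cone of $\Mbar_{0,n}$ from the symbolic powers of a binomial edge ideal. It follows that the symbolic Rees algebra of a binomial edge ideal need not be Noetherian, in any characteristic. In characteristic zero, we also give a bipartite graph on $23$ vertices whose toric ideal has a quadratic Gr\"obner basis and a non-Noetherian symbolic Rees algebra. Both failures occur for almost all graphs.
\end{abstract}

\section{Introduction}

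The \textit{symbolic power} $I^{(m)}$ of a radical ideal $I$ in a polynomial ring $R$ consists of the polynomials vanishing to order at least $m$ along the zero set of $I$. These ideals form the \textit{symbolic Rees algebra}
\[
\Rs(I):=\bigoplus_{m\geq 0}I^{(m)}T^m\subset R[T].
\]
The first question about this algebra is whether it is Noetherian, since in that case finitely many symbolic powers determine all the others. Cowsik asked whether this always holds for prime ideals (\cite{Cowsik}). Roberts derived a counterexample from Nagata's solution of Hilbert's fourteenth problem (\cite{Roberts}). Further ones were found among monomial curves by Goto, Nishida and Watanabe (\cite{GNW}), and over arbitrary fields by Sannai and Tanaka (\cite{ST}). In contrast, the basic ideals of combinatorial origin behave well: $\Rs(I)$ is Noetherian for monomial ideals (\cite{Lyubeznik}, \cite{HHT}), in particular for edge ideals of graphs, and for the ideals of minors of a generic matrix (\cite{DEP}). We refer to \cite{GS} for a survey.

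Two much studied families of ideals combine graphs and minors. Let $G$ be a graph with vertex set $V$ and edge set $E$. Its \textit{binomial edge ideal}, introduced in \cite{HHHKR} and \cite{Ohtani1}, is
\[
J_G:=(x_vy_w-x_wy_v\ ;\ \{v,w\}\in E)\subset k[x_v,y_v\ ;\ v\in V].
\]
Its \textit{toric ideal} $I_G$ is the ideal of relations between the monomials $t_vt_w$, $\{v,w\}\in E$. The algebra $\Rs(J_G)$ is known to be Noetherian for several classes of graphs where symbolic and ordinary powers coincide. These include complete multipartite graphs (Ohtani, \cite{Ohtani2}), closed graphs (Ene and Herzog, \cite{EneHerzog}), and caterpillar trees (Jahani, Bayati and Rahmati, \cite{JBR}). Its Frobenius singularities have been studied by Ram\'irez-Moreno (\cite{RM}). To our knowledge, it has remained open whether $\Rs(J_G)$ is Noetherian for every graph, and likewise for $\Rs(I_G)$. In the present work, we answer both questions in the negative.

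Section \ref{SecGeneral} collects the results that we quote. Binomial edge ideals are treated in Section \ref{SecBinomial}, where we prove the

\begin{thm*}
There is an explicit graph $G$ such that $\Rs(J_G)$ is not Noetherian, in any characteristic.
\end{thm*}

\noindent The precise statement is Theorem \ref{ThmBinomial}. The symbolic powers of $J_G$ are defined by vanishing conditions along diagonals in a product of projective lines. All the multiplicities in these conditions are tied to the single exponent $m$, and the difficulty is to make them independent. We do this in two steps. First, if a vertex is replaced by two adjacent twins, then a copy of $\SL_2$ acts on $\Rs(J_G)$, and passing to invariants turns the pair into a vertex carrying only a numerical weight. Second, we attach weighted stars to $n$ fixed vertices in such a way that arbitrary multiplicities can be prescribed along all their diagonals. The effective cone of the moduli space $\Mbar_{0,n+1}$ of stable rational curves can then be read from $\Rs(J_G)$. We conclude by the theorem of Castravet, Laface, Tevelev and Ugaglia that this cone is not polyhedral for $n\geq 9$ (\cite{CLTU}). The link between symbolic Rees algebras and divisors on blow-ups is classical, see \cite{Cutkosky}. Castravet and Tevelev used it in the opposite direction, passing from the examples of \cite{GNW} to the moduli space (\cite{CT}).

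In Section \ref{SecToric}, we turn to toric ideals and obtain the

\begin{thm*}
In characteristic zero, there is a bipartite graph $G$ with $23$ vertices and $58$ edges such that the prime ideal $I_G$ has a quadratic Gr\"obner basis and $\Rs(I_G)$ is not Noetherian.
\end{thm*}

\noindent See Theorem \ref{ThmToric}. Twin vertices again provide a reductive group of symmetries. As in \cite{Roberts}, the contradiction comes from a Nagata action, here the one studied by Mukai (\cite{Mukai1}).

Finally, we observe in Section \ref{SecAlmostAll} that both Noetherian properties pass to induced subgraphs. Hence they fail for almost all graphs.

\begin{conv*}
The base field $k$ is algebraically closed. Its characteristic is arbitrary unless stated otherwise. We write $\NN=\ZZ_{\geq 0}$, $[n]=\{1,\dots,n\}$, and $a_+=\max(a,0)$. Graphs are finite, without loops or multiple edges. If $S$ is a set of vertices of $G$, then $G\setminus S$ is the subgraph induced on the remaining vertices.

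A cone in a finite dimensional $\QQ$-vector space is \textit{polyhedral} if it is the set of non-negative combinations of finitely many vectors. Images and preimages of polyhedral cones under linear maps are polyhedral, and so are their finite intersections.

The algebra $\Rs(I)$ is $\NN$-graded with degree zero part $R$. Thus it is Noetherian if and only if it is a finitely generated $k$-algebra.
\end{conv*}

\section{Symbolic powers and finite generation}
\label{SecGeneral}

\subsection{Orders of vanishing}

Let $R$ be a polynomial ring over $k$, and $P\subset R$ a prime ideal. For $f\neq 0$, let $\ord_P(f)$ be the largest integer $m$ such that $f\in P^mR_P$. This is a valuation, because $R_P$ is regular. The symbolic power $I^{(m)}$ of a radical ideal $I$ is defined by the conditions $\ord_P(f)\geq m$, where $P$ runs over the minimal primes of $I$. We use the theorem of Zariski and Nagata in the following form.

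\begin{thm}[\cite{EH}]\label{ThmZN}
For a radical ideal $I\subset R$, we have $I^{(m)}=\bigcap_{\mathfrak m}\mathfrak m^m$, where $\mathfrak m$ runs over the maximal ideals containing $I$.
\end{thm}

\noindent In particular, every $f\in I^{(m)}$ satisfies $\ord_P(f)\geq m$ for all primes $P\supset I$, minimal or not.

\subsection{Invariants and degrees}
\label{SecPermanence}

Let $A$ be a finitely generated $k$-algebra. We shall use two standard facts.
\begin{itemize}
\item If a reductive group $H$ acts rationally on $A$, then $A^H$ is finitely generated (\cite[Thm 1.1 and App. 1.C]{GIT}). For $H=\GG_m$, this says that the degree zero part of a $\ZZ$-grading of $A$ is finitely generated.
\item If $A$ is a $\ZZ^r$-graded domain, then the degrees of its non-zero homogeneous elements form a finitely generated monoid. Indeed, this monoid is generated by the degrees of a finite set of non-zero homogeneous generators of $A$.
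\end{itemize}

\subsection{Diagonals and the effective cone of $\Mbar_{0,n+1}$}

\begin{nota}
Let $k[z]:=k[z_1,\dots,z_n]$. For $B\subset[n]$ with $|B|\geq 2$, set
\[
\pp_B:=(z_i-z_j\ ;\ i,j\in B).
\]
For a partition $\pi$ of $[n]$, let $\pp_\pi$ be the sum of the $\pp_B$ over the blocks $B$ of $\pi$ having at least two elements. We write $\ord_B$ and $\ord_\pi$ for the corresponding valuations. If $\pp_\pi=0$, then $\ord_\pi$ vanishes on all non-zero polynomials. These ideals are generated by linear forms, so their symbolic and ordinary powers agree. Finally, $\Bb_n$ is the set of subsets of $[n]$ with at least three elements.
\end{nota}

\begin{defn}
Let $\Ee_n\subset\QQ\times\QQ^{\Bb_n}$ be the set of pairs $(e,\nu)$ with the following property: for some integer $N>0$, there is a non-zero homogeneous $h\in k[z]$ of degree $Ne$ such that
\[
\ord_B(h)\geq N\nu(B)\quad\text{for all }B\in\Bb_n.
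\]
\end{defn}

\noindent Replacing $h$ by a power, we may always replace $N$ by a multiple.

\begin{thm}[\cite{CLTU}]\label{ThmCLTU}
The pseudoeffective cone of $\Mbar_{0,r}$ is not polyhedral for $r\geq 10$, in characteristic zero and in every prime characteristic.
\end{thm}

\begin{cor}\label{CorCone}
The cone $\Ee_n$ is not polyhedral for $n\geq 9$.
\end{cor}
\begin{proof}
View $\PP^{n-2}$ as the space of lines in $k^n/k(1,\dots,1)$. The standard basis of $k^n$ gives $n$ points $p_1,\dots,p_n$ in linearly general position. For $3\leq|B|\leq n-1$, the span $\Lambda_B$ of the points $p_i$, $i\notin B$, is defined by the equations $z_i=z_j$, $i,j\in B$. By Kapranov's construction (\cite{Kapranov}, see also \cite{CT}), $\Mbar_{0,n+1}$ is obtained from $\PP^{n-2}$ by blowing up the proper transforms of the $\Lambda_B$ in order of increasing dimension. The hyperplane class $D$ and the exceptional divisors $E_B$ form a basis of its Picard group. An integral class $eD-\sum\nu(B)E_B$ is effective exactly when there is a non-zero form $h$ of degree $e$ in the differences $z_i-z_j$ with $\ord_B(h)\geq\nu(B)$ for all these $B$.

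Now a homogeneous $h\in k[z]$ of degree $e$ is a form in the differences if and only if $\ord_{[n]}(h)\geq e$. Hence the intersection of $\Ee_n$ with the hyperplane $\nu([n])=e$ is the cone of effective $\QQ$-divisor classes on $\Mbar_{0,n+1}$. If $\Ee_n$ were polyhedral, this cone and its real closure would be polyhedral, contrary to Theorem \ref{ThmCLTU}.
\end{proof}

\subsection{Nagata actions}

Let $K$ be a field of characteristic zero. A linear subspace $L\subset K^9$, viewed as a vector group, acts on $K[b_1,\dots,b_9,z_1,\dots,z_9]$ by
\[
b_j\mapsto b_j,\qquad z_j\mapsto z_j+t_jb_j,\qquad (t_1,\dots,t_9)\in L.
\]

\begin{thm}[\cite{Mukai1}, \cite{Mukai2}]\label{ThmMukai}
Let $L$ be the row space of a matrix $(I_3\,|\,\psi)$, where the entries of the $3\times 6$ matrix $\psi$ are algebraically independent over $\QQ$. Then the $K$-algebra $K[b,z]^L$ is not finitely generated.
\end{thm}

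\begin{rem}
Mukai states this for a generic three-dimensional subspace of $\CC^9$. The above form is equivalent to his. Indeed, the invariants are the common kernel of three derivations, so their formation commutes with field extensions, and finite generation is unaffected by such extensions. The assertion therefore depends only on the field $\QQ(\psi)$ with its given generators.
\end{rem}

\section{Binomial edge ideals}
\label{SecBinomial}

\subsection{Generalities}
\label{SecBinomialGen}

Let $G$ be a graph with vertex set $V$, let $R:=k[x_v,y_v\ ;\ v\in V]$, and write $[v,w]:=x_vy_w-x_wy_v$. For $S\subset V$, let $P_S$ be the ideal generated by the variables $x_s,y_s$ with $s\in S$, and by the brackets $[v,w]$ with $v,w$ in the same connected component of $G\setminus S$.

\begin{thm}[{\cite[Sec. 3]{HHHKR}}]
The ideals $P_S$ are prime, and $J_G=\bigcap_{S\subset V}P_S$.
\end{thm}

\noindent Together with Theorem \ref{ThmZN}, this gives
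\begin{equation}\label{EqSymbolic}
J_G^{(m)}=\{f\in R\ ;\ \ord_{P_S}(f)\geq m\text{ for all }S\subset V\}.
\end{equation}

These orders are computed as follows. Invert the variables $x_v$, $v\notin S$, which do not lie in $P_S$, and put $z_v:=y_v/x_v$. Choose a base vertex in each component of $G\setminus S$, and let $\bar v$ be the base vertex of the component of $v$. For $v\neq\bar v$, replace the coordinate $z_v$ by $z_v-z_{\bar v}$. Then $P_S$ is generated by the coordinates
\begin{equation}\label{EqCoordinates}
x_s,\ y_s\quad(s\in S),\qquad z_v-z_{\bar v}\quad(v\notin S,\ v\neq\bar v),
\end{equation}
and $\ord_{P_S}(f)$ is the least degree in these coordinates of a term of $f$.

We grade $R$ by $\ZZ^V\times\ZZ$, using the degree in each pair $(x_v,y_v)$ and the total degree in the variables $y_v$. The ideal $J_G$ is homogeneous, hence so are its symbolic powers.

\subsection{Doubled graphs and their invariants}

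\begin{cons}\label{ConsDouble}
Let $\Gamma$ be a graph with vertex set $[n]\sqcup U$. We call the elements of $[n]$ the \textit{terminals}. The \textit{doubled graph} $\widetilde\Gamma$ has as vertices the terminals, and two \textit{twins} $u',u''$ for each $u\in U$. There is an obvious projection from the vertices of $\widetilde\Gamma$ to those of $\Gamma$. Two distinct vertices of $\widetilde\Gamma$ are adjacent when their projections are equal or adjacent.
\end{cons}

For $A\subset U$, let $\pi(A)$ be the partition of $[n]$ cut out by the connected components of $\Gamma\setminus A$. For a vector of weights $c\in\QQ^U$, set $c(A):=\sum_{u\in A}c_u$.

\begin{defn}
Let $M(\Gamma)$ be the set of triples $(e,c,m)\in\NN\times\NN^U\times\NN$ for which there exists a non-zero homogeneous $g\in k[z_1,\dots,z_n]$ of degree $e$ satisfying
\begin{equation}\label{EqCut}
\ord_{\pi(A)}(g)+c(A)+c(U)\geq m\quad\text{for all }A\subset U.
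\end{equation}
\end{defn}

\begin{prop}\label{PropMonoid}
If $\Rs(J_{\widetilde\Gamma})$ is Noetherian, then $M(\Gamma)$ is a finitely generated monoid.
\end{prop}
\begin{proof}
Write $J:=J_{\widetilde\Gamma}$. Let $H:=(\SL_2)^U$ act on $R$, the factor indexed by $u$ acting by right multiplication on the matrix
\[
\begin{bmatrix}x_{u'}&x_{u''}\\ y_{u'}&y_{u''}\end{bmatrix}.
\]
This factor fixes the determinant $\delta_u:=[u',u'']$. For any other vertex $v$, it preserves the span of $[u',v]$ and $[u'',v]$, and $v$ is adjacent to both twins or to neither. Hence $H$ preserves $J$ and its symbolic powers. By Section \ref{SecPermanence}, the algebra $\Rs(J)^H$ is finitely generated.

The invariants of $\SL_2$ acting by multiplication on $2\times 2$ matrices are the polynomials in the determinant. Therefore
\[
R^H=k[x_i,y_i,\delta_u\ ;\ i\in[n],\ u\in U].
\]
This is a graded subalgebra of $R$. With $z_i=y_i/x_i$, its non-zero homogeneous elements are the products
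\begin{equation}\label{EqInvariant}
f=x_1^{d_1}\cdots x_n^{d_n}\,g(z_1,\dots,z_n)\prod_{u\in U}\delta_u^{c_u},
\end{equation}
where $g\neq 0$ is homogeneous of some degree $e$, and has degree at most $d_i$ in $z_i$. The degree of $fT^m$ determines $(d,e,c,m)$ linearly. By Section \ref{SecPermanence} again, the tuples $(d,e,c,m)$ arising from elements $f\in J^{(m)}$ of this form make up a finitely generated monoid. It suffices to show that forgetting $d$ maps this monoid onto $M(\Gamma)$.

Let $S$ be a set of vertices of $\widetilde\Gamma$ containing no terminal, and put
\[
A:=\{u\in U\ ;\ u'\in S\text{ and }u''\in S\}.
\]
Every subset of $U$ arises in this way. A path in $\widetilde\Gamma\setminus S$ projects to a walk in $\Gamma\setminus A$. Conversely, a path in $\Gamma\setminus A$ lifts to $\widetilde\Gamma\setminus S$, by choosing twins outside $S$. So the components of $\widetilde\Gamma\setminus S$ cut out the partition $\pi(A)$ on the terminals.

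Use the coordinates (\ref{EqCoordinates}), taking a terminal as base vertex in each component that contains one. The $x_i$ have order zero, and $g$ has order $\ord_{\pi(A)}(g)$. For $\delta_u$, there are three cases.
\begin{itemize}
\item If both twins lie in $S$, the order is $2$.
\item If exactly one does, say $u'$, then $\delta_u=x_{u''}(x_{u'}z_{u''}-y_{u'})$ has order $1$.
\item If neither does, then $\delta_u=x_{u'}x_{u''}(z_{u''}-z_{u'})$. The twins are adjacent, so they lie in the same component, and the order is $1$.
\end{itemize}
We obtain
\[
\ord_{P_S}(f)=\ord_{\pi(A)}(g)+c(A)+c(U).
\]
By (\ref{EqSymbolic}), the condition $f\in J^{(m)}$ thus implies (\ref{EqCut}).

Conversely, suppose that $g$ satisfies (\ref{EqCut}), and define $f$ by (\ref{EqInvariant}) with all $d_i=e+m$. We have just seen that $\ord_{P_S}(f)\geq m$ when $S$ contains no terminal. If $S$ contains a terminal $i$, the same inequality holds because $x_i^m$ divides $f$. Hence $f\in J^{(m)}$.
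\end{proof}

\subsection{Prescribing multiplicities along the diagonals}

We now choose $\Gamma$ and the weights so that (\ref{EqCut}) becomes one condition for each diagonal.

\begin{cons}\label{ConsStars}
Let $\Ss$ be the set of pairs $\sigma=(I,t)$ such that
\[
I\subset[n],\qquad t\in\{|I|-1,\ |I|-2\},\qquad t\geq 1.
\]
The graph $\Gamma_n$ has terminals $1,\dots,n$. For each $\sigma=(I,t)\in\Ss$, it has a \textit{centre} $o_\sigma$, and a \textit{leg} $\ell_{\sigma,i}$ for each $i\in I$. These vertices form the \textit{star} $U_\sigma$, and $U$ is the disjoint union of the stars. The edges of $\Gamma_n$ are
\[
\{o_\sigma,\ell_{\sigma,i}\}\quad\text{and}\quad\{\ell_{\sigma,i},i\},\qquad \sigma=(I,t)\in\Ss,\ i\in I.
\]
\end{cons}

\begin{nota}
To $w\in\QQ_{\geq 0}^{\Ss}$ we attach weights $c^w\in\QQ_{\geq 0}^U$ as follows. In the star $\sigma=(I,t)$, each leg has weight $w_\sigma$, and the centre has weight $(|I|-t)w_\sigma$. We also set
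\[
m^w:=c^w(U)+\sum_{\sigma=(I,t)}(|I|-t)w_\sigma,\qquad
\mu_w(B):=\sum_{\sigma=(I,t)}(|B\cap I|-t)_+\,w_\sigma\quad(B\subset[n]).
\]
All three depend linearly on $w$, and are integral when $w$ is. Since $t\geq 1$, we have $\mu_w(B)=0$ for $|B|\leq 1$.
\end{nota}

\begin{prop}\label{PropStars}
Let $w\in\NN^{\Ss}$, $c=c^w$ and $m=m^w$. A non-zero $g\in k[z]$ satisfies $(\ref{EqCut})$ for the graph $\Gamma_n$ if and only if
\begin{equation}\label{EqDiagonals}
\ord_B(g)\geq\mu_w(B)\quad\text{for all }B\subset[n]\text{ with }|B|\geq 2.
\end{equation}
\end{prop}
\begin{proof}
For $A\subset U$ and $\sigma=(I,t)$, put
\[
r_\sigma(A):=(|I|-t)w_\sigma-c(A\cap U_\sigma).
\]
Condition (\ref{EqCut}) then reads $\ord_{\pi(A)}(g)\geq\sum_\sigma r_\sigma(A)$ for all $A$.

Assume this condition, and fix $B$ with $|B|\geq 2$. We define $A$ star by star. If $|B\cap I|>t$, let $A\cap U_\sigma$ consist of the legs $\ell_{\sigma,i}$ with $i\notin B$. Otherwise, let it consist of the centre alone. In both cases,
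\[
r_\sigma(A)=(|B\cap I|-t)_+\,w_\sigma.
\]
In $\Gamma_n\setminus A$, no terminal outside $B$ is connected to another terminal. Hence $\pp_{\pi(A)}\subset\pp_B$, and
\[
\ord_B(g)\geq\ord_{\pi(A)}(g)\geq\sum_\sigma r_\sigma(A)=\mu_w(B).
\]

Conversely, assume (\ref{EqDiagonals}), and let $A\subset U$ be arbitrary. We claim that for every $\sigma=(I,t)$,
\begin{equation}\label{EqStarBound}
r_\sigma(A)\leq\sum_{B\in\pi(A)}(|B\cap I|-t)_+\,w_\sigma.
\end{equation}
If $o_\sigma\in A$, then $r_\sigma(A)\leq 0$ and the claim is clear. Otherwise, let $I'$ be the set of $i\in I$ with $\ell_{\sigma,i}\notin A$, so that $r_\sigma(A)=(|I'|-t)w_\sigma$. The terminals in $I'$ are connected to each other through $o_\sigma$. Thus $I'$ is contained in a single block of $\pi(A)$, and the claim follows.

Summing (\ref{EqStarBound}) over $\sigma$ gives $\sum_\sigma r_\sigma(A)\leq\sum_{B}\mu_w(B)$, where $B$ runs over the blocks of $\pi(A)$ with at least two elements. After a linear change of coordinates, the ideals $\pp_B$ of these blocks are generated by pairwise disjoint sets of variables. Therefore
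\[
g\in\bigcap_B\pp_B^{\mu_w(B)}=\prod_B\pp_B^{\mu_w(B)},
\]
so that $\ord_{\pi(A)}(g)\geq\sum_B\mu_w(B)\geq\sum_\sigma r_\sigma(A)$.
\end{proof}

The functions $\mu_w$ are far from arbitrary. However, the diagonals with $|B|=2$ are hyperplanes, whose equations can be factored out of $g$. The multiplicities that remain are
\[
\nu_w(B):=\mu_w(B)-\sum_{\{i,j\}\subset B}\mu_w(\{i,j\}),\qquad B\in\Bb_n,
\]
where the sum runs over the two-element subsets of $B$. These turn out to be unconstrained.

\begin{lem}\label{LemSurjective}
The map $\QQ_{\geq 0}^{\Ss}\rightarrow\QQ^{\Bb_n}$, $w\mapsto\nu_w$, is surjective.
\end{lem}
\begin{proof}
Let $F$ be the space of $\QQ$-valued functions on the subsets of $[n]$ with at least two elements. For $|I|\geq 2$, let $\alpha_I\in F$ take the value $1$ on the sets containing $I$, and $0$ on the others. The $\alpha_I$ form a basis of $F$, since their matrix of values is unitriangular with respect to inclusion. Let $F_2$ be the span of the $\alpha_I$ with $|I|=2$. The formula defining $\nu_w$ in terms of $\mu_w$ is a surjective linear map $F\rightarrow\QQ^{\Bb_n}$ with kernel $F_2$. So we have to show that the convex cone $C\subset F/F_2$ formed by the classes of the $\mu_w$ is the whole space.

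The star $(I,|I|-1)$ contributes the function $\alpha_I$. For $|I|\geq 3$, the star $(I,|I|-2)$ contributes the function $\beta_I(B):=(|B\cap I|-|I|+2)_+$, and we have
\begin{equation}\label{EqBeta}
\beta_I=\sum_{i\in I}\alpha_{I\setminus\{i\}}-(|I|-2)\,\alpha_I.
\end{equation}
Indeed, both sides take the value $2$ if $B$ contains $I$, the value $1$ if $B$ misses exactly one element of $I$, and the value $0$ otherwise.

Thus $C$ contains the classes of all the $\alpha_I$. We show by induction on $|I|$ that it contains their opposites. For $|I|=2$, the class is zero. For $|I|\geq 3$, formula (\ref{EqBeta}) expresses $-(|I|-2)\alpha_I$ as the sum of $\beta_I$ and the functions $-\alpha_{I\setminus\{i\}}$, whose classes all lie in $C$. Hence $C=F/F_2$.
\end{proof}

\subsection{Failure of finite generation}

\begin{thm}\label{ThmBinomial}
Let $n\geq 9$, and let $G=\widetilde{\Gamma}_n$ be the graph given by Constructions \ref{ConsStars} and \ref{ConsDouble}. Then $\Rs(J_G)$ is not Noetherian.
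\end{thm}
\begin{proof}
Suppose that it is Noetherian. By Proposition \ref{PropMonoid}, the cone spanned by $M(\Gamma_n)$ is polyhedral. A rational vector lies in this cone exactly when one of its positive integer multiples lies in $M(\Gamma_n)$. Consider the polyhedral cone
\[
C:=\{(e,w)\in\QQ\times\QQ_{\geq 0}^{\Ss}\ ;\ (e,c^w,m^w)\in\QQ_{\geq 0}\,M(\Gamma_n)\},
\]
and the linear map
\[
\Phi(e,w):=\Big(e-\sum_{i<j}\mu_w(\{i,j\}),\ \nu_w\Big).
\]
We show that $\Phi(C)=\Ee_n$, which contradicts Corollary \ref{CorCone}.

For $w\in\NN^{\Ss}$, put
\[
\Delta_w:=\prod_{i<j}(z_i-z_j)^{\mu_w(\{i,j\})}.
\]
Since $\ord_B(z_i-z_j)$ equals $1$ if $i,j\in B$ and $0$ otherwise, we have $\ord_B(\Delta_w)=\mu_w(B)-\nu_w(B)$ for $B\in\Bb_n$. The conditions (\ref{EqDiagonals}) with $|B|=2$ say that $g=\Delta_wh$ for some $h\in k[z]$. The remaining ones then say that $\ord_B(h)\geq\nu_w(B)$ for all $B\in\Bb_n$. By Proposition \ref{PropStars}, after clearing denominators, we obtain
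\[
(e,w)\in C\iff\Phi(e,w)\in\Ee_n\qquad\text{for all }(e,w)\in\QQ\times\QQ_{\geq 0}^{\Ss}.
\]
By Lemma \ref{LemSurjective}, $\Phi$ maps $\QQ\times\QQ_{\geq 0}^{\Ss}$ onto $\QQ\times\QQ^{\Bb_n}$. Hence $\Phi(C)=\Ee_n$, as claimed.
\end{proof}

\begin{rem}
The graph $\Gamma_9$ has $5486$ non-terminal vertices, so $\widetilde\Gamma_9$ has $10981$ vertices. We make no claim of minimality. The twins create triangles, and the proof does not decide whether $\Rs(J_G)$ is Noetherian for every bipartite graph $G$.
\end{rem}

\section{Toric ideals of bipartite graphs}
\label{SecToric}

In this section, $k$ has characteristic zero.

\subsection{An algebra of unipotent invariants}

\begin{cons}\label{ConsToric}
Let $\Theta$ be the bipartite graph with vertex classes
\[
\{p_0,p_1,\dots,p_9\}\quad\text{and}\quad\{q_1,\dots,q_9\}\cup\{r_0,r_1,r_2,r_3\},
\]
whose edges, and the corresponding variables, are as follows:
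\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
edge & $\{p_0,r_l\}$ & $\{p_j,r_l\}$ & $\{p_0,q_j\}$ & $\{p_j,q_j\}$\\
\hline
variable & $x_l$ & $a_{jl}$ & $b_j$ & $y_j$\\
\hline
\end{tabular}
\end{center}
Here $1\leq j\leq 9$ and $0\leq l\leq 3$. The graph has $23$ vertices and $58$ edges.
\end{cons}

Let $R$ be the polynomial ring in these variables. We regard $x=(x_l)_l$ and $a_j=(a_{jl})_l$ as column vectors in $k^4$. On the open set where the parameter attached to $p_0$ is non-zero, the monomial parametrization shows that $I_\Theta$ is the ideal of the closure of
\[
\{(x,a,b,y)\ ;\ a_j=u_jx,\ y_j=u_jb_j\ \text{for some }u\in k^9\}.
\]
The group $\SL_4$ acts on the vectors $x,a_1,\dots,a_9$, fixing $b$ and $y$. The vector group $N:=\GG_a^9$ acts by
\[
a_j\mapsto a_j+u_jx,\qquad y_j\mapsto y_j+u_jb_j,\qquad u\in N,
\]
fixing $x$ and $b$. The two actions commute.

\begin{prop}\label{PropUnipotent}
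If $\Rs(I_\Theta)$ is Noetherian, then $R^N$ is finitely generated.
\end{prop}
\begin{proof}
Give the variables $a_{jl},y_j$ degree one, and the variables $x_l,b_j$ degree zero. The ideal $I_\Theta$ is homogeneous. In $R[x_0^{-1}]$, consider the elements of degree one
\[
s_j:=a_{j0}/x_0,\qquad \tilde a_{jl}:=a_{jl}-s_jx_l\quad(1\leq l\leq 3),\qquad\tilde y_j:=y_j-s_jb_j.
\]
Then $R[x_0^{-1}]$ is the polynomial ring in the $s_j,\tilde a_{jl},\tilde y_j$ over $k[x_0^{\pm 1},x_1,x_2,x_3,b]$. The extension of $I_\Theta$ to this ring is generated by the $\tilde a_{jl}$ and the $\tilde y_j$. The group $N$ translates the $s_j$, and fixes all the other coordinates. In particular, $R^N$ is a graded subalgebra of $R$.

Let $f\in R$ be homogeneous of degree $m$. As $I_\Theta$ is a prime ideal not containing $x_0$, we have
\[
f\in I_\Theta^{(m)}\iff f\in(\tilde a,\tilde y)^mR[x_0^{-1}]\iff f\text{ does not involve the }s_j\iff f\in R^N.
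\]
Give $T$ degree $-1$. We have shown that $R^N$ is isomorphic to the degree zero part of $\Rs(I_\Theta)$, and we conclude by Section \ref{SecPermanence}.
\end{proof}

\subsection{Failure of finite generation}

\begin{thm}\label{ThmToric}
The ideal $I_\Theta$ has a quadratic Gr\"obner basis, and $\Rs(I_\Theta)$ is not Noetherian.
\end{thm}
\begin{proof}
By a theorem of Ohsugi and Hibi (\cite{OH}), the toric ideal of a bipartite graph has a quadratic Gr\"obner basis if every cycle of length at least six has a chord. Each of the vertices $p_0,r_0,\dots,r_3$ is adjacent to the whole opposite class. So such a cycle has a chord as soon as it passes through one of them. The other vertices induce a matching, which contains no cycle. This proves the first assertion.

Suppose that $\Rs(I_\Theta)$ is Noetherian. By Proposition \ref{PropUnipotent} and Section \ref{SecPermanence}, the algebra $R^{N\times\SL_4}$ is finitely generated. The stabilizer of the first basis vector $\varepsilon\in k^4$ is the group
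\[
Q=\left\{\begin{bmatrix}1&\lambda\\0&\gamma\end{bmatrix}\ ;\ \lambda\in(k^3)^*,\ \gamma\in\SL_3\right\},
\]
and $\SL_4/Q\simeq\AAA^4\setminus\{0\}$ has the same regular functions as $\AAA^4$. By the transfer principle (\cite[Thm 9.1]{Grosshans}), restriction to $x=\varepsilon$ is an isomorphism $R^{\SL_4}\simeq k[a,b,y]^Q$. It is $N$-equivariant, because $N$ fixes $x$.

On the subspace $x=\varepsilon$, write $a_j=(s_j,\varphi_j)$ with $\varphi_j\in k^3$, and put $z_j:=y_j-s_jb_j$. The group $N$ translates the $s_j$ and fixes $\varphi,b,z$. Therefore
\[
R^{N\times\SL_4}\simeq k[\varphi,b,z]^Q,
\]
where $Q$ acts by
\[
\varphi_j\mapsto\gamma\varphi_j,\qquad b_j\mapsto b_j,\qquad z_j\mapsto z_j-\lambda(\varphi_j)b_j.
\]

We now invert the invariant $\delta:=\det(\varphi_1,\varphi_2,\varphi_3)$, which preserves finite generation. Let $\Sigma$ be the variety of $3\times 9$ matrices $\varphi$ whose first three columns form a matrix $\diag(\delta,1,1)$ with $\delta\neq 0$. The action map $\SL_3\times\Sigma\rightarrow\{\delta\neq 0\}$ is an isomorphism. So restriction to $\Sigma$ identifies $k[\varphi,b,z][\delta^{-1}]^{\SL_3}$ with $k[\Sigma][b,z]$. An $\SL_3$-invariant function $f$ satisfies
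\[
f\big(\gamma\varphi,b,(z_j-\lambda(\gamma\varphi_j)b_j)_j\big)=f\big(\varphi,b,(z_j-(\lambda\gamma)(\varphi_j)b_j)_j\big).
\]
Hence $f$ is invariant under all $\lambda\in(k^3)^*\simeq\GG_a^3$ if and only if its restriction to $\Sigma$ is. It follows that $k[\Sigma][b,z]^{\GG_a^3}$ is a finitely generated $k$-algebra.

Finally, let $K:=k(\Sigma)$. Inverting the non-zero elements of $k[\Sigma]$, which are invariant, we find that $K[b,z]^L$ is a finitely generated $K$-algebra, where $L\subset K^9$ is the row space of $\varphi$. Dividing the first row of $\varphi$ by $\delta$ gives a matrix $(I_3\,|\,\psi)$ with the same row space, and the entries of $\psi$ are algebraically independent over $k$. This contradicts Theorem \ref{ThmMukai}.
\end{proof}

\section{Almost all graphs}
\label{SecAlmostAll}

\begin{prop}\label{PropInduced}
Let $G$ be an induced subgraph of $G'$. Then $\Rs(J_G)$ is a quotient of $\Rs(J_{G'})$, and $\Rs(I_G)$ is a quotient of $\Rs(I_{G'})$.
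\end{prop}
\begin{proof}
In either case, let $Z\subset\AAA^p$ and $Z'\subset\AAA^p\times\AAA^q$ be the zero sets of the ideals attached to $G$ and $G'$. We have
\[
Z\times\{0\}\subset Z'\subset Z\times\AAA^q.
\]
The second inclusion is clear. For the first, note that every edge of $G'$ that is not an edge of $G$ has an endpoint $v$ outside $G$. It then suffices to set $x_v=y_v=0$, respectively $t_v=0$, at all vertices outside $G$.

By Theorem \ref{ThmZN} and the first inclusion, restriction to $\AAA^p\times\{0\}$ maps each symbolic power of the ideal of $Z'$ into the corresponding symbolic power of the ideal of $Z$. By the same theorem and the second inclusion, pullback along the projection to $\AAA^p$ is a section of this map.
\end{proof}

\begin{cor}
The proportion of graphs $G$ on the vertex set $[r]$ for which $\Rs(J_G)$ is Noetherian tends to zero as $r\rightarrow\infty$. In characteristic zero, the same holds for $\Rs(I_G)$.
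\end{cor}
\begin{proof}
Let $G_0$ be $\widetilde\Gamma_9$, respectively $\Theta$, and let $s$ be its number of vertices. Choose $\lfloor r/s\rfloor$ disjoint subsets of $[r]$ of size $s$. In a uniformly random graph, each of them induces a copy of $G_0$ with probability at least $2^{-\binom{s}{2}}$, and these events are independent. So the probability that $G$ contains no induced copy of $G_0$ tends to zero. We conclude by Proposition \ref{PropInduced} and Theorems \ref{ThmBinomial} and \ref{ThmToric}.
\end{proof}

\begin{rem}
A standard way of computing symbolic powers is to find a term order for which $\init(I)$ is squarefree and $\init(I^{(m)})=\init(I)^{(m)}$ for all $m$ (\cite{Sullivant}, \cite{EneHerzog}). No such order exists for the ideals of Theorems \ref{ThmBinomial} and \ref{ThmToric}. Otherwise, the initial algebra of $\Rs(I)$ would be $\Rs(\init(I))$, which is finitely generated by \cite{Lyubeznik}, and lifts of its monomial generators would generate $\Rs(I)$.
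\end{rem}

\end{document}
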